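\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\pt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\renewcommand{\phi}{\varphi}
\renewcommand{\div}{\operatorname{div}}

\title[The Cahn--Hilliard--Biot model without regularization]{On the well-posedness of the Cahn--Hilliard--Biot model without regularization}
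\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cahn--Hilliard--Biot system couples phase separation in a porous solid to linear elasticity and Darcy flow. Global weak solutions have so far been constructed only after adding a viscous stress. We prove that they exist for the original system, in any space dimension and with all material parameters depending on the phase field, and we justify the vanishing viscosity limit. In two dimensions, we show that weak solutions are unique and depend continuously on the data, provided that the initial fluid content lies in $H^\beta$ for some $\beta>0$. No parameter has to be constant and no smallness is required. Lastly, we prove existence in two dimensions for mobilities that vanish in the pure phases.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with existence and uniqueness for the Cahn--Hilliard--Biot model of Storvik, Both, Nordbotten and Radu \cite{SBNR}. The model describes a fluid-saturated elastic solid made of two phases. A phase field $\phi$ distinguishes the phases, and it enters the stiffness $\C$, the eigenstrain $\T$, the compressibility $M$, the Biot--Willis function $\alpha$, the permeability $\kappa$ and the mobility $m$. In the application to tumor growth \cite{F}, this dependence expresses the mechanical contrast between healthy and malignant tissue.

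The same dependence causes the analytical difficulty. It puts terms into the chemical potential that are quadratic in the strain and the fluid content, and the energy bounds these terms only in $L^1(\Omega)$.

We prove three results.
\begin{itemize}[leftmargin=.7cm]
\item Global weak solutions exist without any regularization, on Lipschitz domains of any dimension, with all six parameters depending on $\phi$. Viscous solutions converge along subsequences to such solutions as the viscosity vanishes (Theorem~\ref{Thm:Ex}).
\item On smooth planar domains, every weak solution satisfies $\phi,u\in L^2(0,T;H^2)$, where $u$ is the displacement. It is unique if the initial fluid content has some positive Sobolev regularity. All six parameters may again depend on $\phi$, with or without viscosity (Theorem~\ref{Thm:Un}).
\item On smooth planar domains, solutions with $0\le\phi\le1$ exist for degenerate mobilities (Theorem~\ref{Thm:Deg}).
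\end{itemize}

Fritz \cite{F} proves existence in the presence of a Kelvin--Voigt stress, for potentials of quadratic growth and $\alpha$ independent of $\phi$. For $\alpha=\alpha(\phi)$ he also adds $\Delta^2\phi$ to the chemical potential. An earlier version of \cite{F} addressed the inviscid system, but did not justify the limit in the quadratic terms; see \cite[Section~1]{AGH}. Riethm\"uller, Storvik, Both and Radu \cite{RSBR} use a volumetric viscosity and constant $M$ and $\alpha$. The most general global result known to us is that of Abels, Garcke and Haselb\"ock \cite{AGH}, who let all parameters depend on $\phi$ but require a positive definite viscosity. Abels and Haselb\"ock \cite{AH} prove well-posedness with and without viscosity, for short times only. Uniqueness of weak solutions is shown in \cite{F,RSBR} for constant $\C,M,\alpha,\kappa,m$, and the general case is left open in \cite{AGH}. Even for the Cahn--Larch\'e system, the uniqueness theorems in \cite{G03,GLS} assume that $\C$ is constant. For the Cahn--Hilliard equation alone, uniqueness in two dimensions with variable mobility is due to Conti, Galimberti, Gatti and Giorgini \cite{CGGG}.

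Section~\ref{sec:pre} collects the tools. Section~\ref{sec:model} recalls the model and discusses the ideas of the proofs and their origins. Section~\ref{sec:well} contains the existence and uniqueness theorems, and Section~\ref{sec:deg} treats degenerate mobilities.

\section{Notation and preliminaries}\label{sec:pre}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, $T>0$ and $\Omega_t=(0,t)\times\Omega$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\langle g\rangle$ for the mean of $g$. We abbreviate $L^r(0,T;H^1(\Omega))$ by $L^r(H^1)$, and so on. The space $H^2_n$ consists of the $H^2$-functions with zero normal derivative. With the Neumann resolvent $\N=(1-\Delta)^{-1}$, the norm of $(H^1)'$ is $\|g\|_*=\|\N g\|_{H^1}$, and $\|g\|^2\le\|g\|_*\|g\|_{H^1}$. Generic positive constants are denoted by $c$ and $C$, and $x\lesssim y$ means $x\le Cy$. A \emph{tensor} is a symmetric linear operator on $\R^{d\times d}_{\rm sym}$. A family of tensors is \emph{elliptic} if it is bounded and uniformly positive definite.

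For the rest of this section, $d=2$ and $\partial\Omega$ is smooth. We recall the following facts.
\begin{enumerate}[label=(P\arabic*),leftmargin=1cm]
\item (Gagliardo--Nirenberg) For $2\le q\le r<\infty$ we have $\|g\|_r\lesssim\|g\|_q^{q/r}\|g\|_{H^1}^{1-q/r}$. If $a=1-2/q>0$, then $\|g\|_\infty\lesssim\|g\|^{a/(1+a)}\|g\|_{W^{1,q}}^{1/(1+a)}$.
\item For $1<r<\infty$, the operator $\N:L^r\to W^{2,r}$ is bounded \cite[Chapter~2]{Gr}.
\item Let $\B$ be a measurable elliptic tensor field. There is $q_0>2$ such that $\psi\mapsto-\div(\B\eps(\psi))$ is an isomorphism $W_0^{1,q}\to W^{-1,q}$ for $2\le q\le q_0$. Here $q_0$ and the norm of the inverse are controlled by $\Omega$ and the ellipticity bounds \cite{HMW}. If $\B$ is smooth, the map is an isomorphism for every $q\in(1,\infty)$, and also from $H^2\cap H_0^1$ to $L^2$ \cite[Chapter~6]{Mo}.
\item Let $\mathbb W_r(J)=L^r(J;H^1)\cap W^{1,r}(J;(H^1)')$. Every $g\in\mathbb W_2(J)$ is continuous with values in $L^2$. Mollification in time gives
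\[
\ddt\int_\Omega\Phi(g)=\langle\pt g,\Phi'(g)\rangle,\qquad \ddt(Qg,g)=2\langle\pt g,Qg\rangle,
\]
if $\Phi'$ is Lipschitz and $Q$ is symmetric on $L^2$ and bounded on $L^2$ and $H^1$. For $r>2$ and a half-line $J$, the trace space of $\mathbb W_r(J)$ is $(L^2,H^1)_{1-2/r,r}$ \cite[Section~1.2]{Lu}. Hence $\mathbb W_r(J)\hookrightarrow C_b(\overline J;H^\beta)$ for $0<\beta<1-2/r$. For $\beta>1-2/r$, every element of $H^\beta$ is the trace of a function in $\mathbb W_r(J)$, with a corresponding bound on the norm.
\item (Gehring's lemma, \cite[Section~6.4]{Gi}) Let $y\in L^1(\R)$ and $g\in L^\varrho(\R)$, $\varrho>1$, be nonnegative and supported in $[-1,T]$. Suppose that
\[
\int_Jy\le\frac{C_1}{|J|}\Big(\int_{2J}\sqrt y\Big)^2+C_1\int_{2J}g
\]
for all bounded intervals $J$, where $2J$ is the concentric interval of double length. Then $\|y\|_{L^{\varrho_1}}\le C(\|y\|_{L^1}+\|g\|_{L^\varrho})$, with $\varrho_1>1$ and $C$ depending only on $C_1,\varrho,T$.
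\end{enumerate}

We fix vector fields $b_1,b_2\in C^\infty(\overline\Omega)^2$ that are tangent to $\partial\Omega$ and have no common zero in $\overline\Omega$. For example, let $b_1$ extend the unit tangent, and let $b_2$ be compactly supported in $\Omega$ and nonzero on $\{b_1=0\}$. We put $D_j=b_j\cdot\nabla$. The next two lemmas are a coordinate-free form of the classical method of tangential differentiation.

\begin{lemma}\label{Lem:Tan}
Let $u\in(H^2\cap H_0^1)^2$, $\sigma\in H^1(\Omega;\R^{2\times2}_{\rm sym})$, $g\in H^1$, $w\in H^2_n$ and $a\in W^{1,4}$. With constants depending only on $\Omega$ and $\|a\|_\infty$,
\begin{align}
&|(aD_j\sigma,D_j\eps(u))|\lesssim\|\div\sigma\|\|u\|_{H^2}+\|(1+|\nabla a|)\nabla u\|\|\nabla\sigma\|,\label{T1}\\
&|(a\nabla\sigma,\nabla\eps(u))|\lesssim\Big(\|\div\sigma\|+\sum_j\|D_j\sigma\|\Big)\|u\|_{H^2}+\Big(\|\nabla u\|+\sum_j\|D_j\eps(u)\|\Big)\|\nabla\sigma\|,\label{T2}\\
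&|(a\nabla g,\nabla\div(wb_j))-(aD_jg,\Delta w)|\lesssim\|\nabla g\|\big(\|w\|+\|(1+|\nabla a|)\nabla w\|\big).\label{T3}
\end{align}
\end{lemma}

\begin{proof}
We write $b=b_j=(b^1,b^2)$ and sum over repeated indices $i,k,l$. By density,
\begin{equation}\label{Jac}
(\partial_kg,\partial_lh)=(\partial_lg,\partial_kh)\qquad\text{for }g\in H^1,\ h\in H_0^1.
\end{equation}
Since $b$ is tangential, $v=D_ju$ belongs to $H_0^1$. Up to an error bounded by the last term of \eqref{T1}, the product $(aD_j\sigma,D_j\eps(u))$ equals $(\partial_k\sigma_{il},\partial_l(ab^kv_i))$. By \eqref{Jac}, this is $((\div\sigma)_i,\div(av_ib))$, and \eqref{T1} follows.

At a given point, choose $j$ with $|b_j|\ge c$, and let $e=b_j/|b_j|$ and $f=e^\perp$. Then
\[
\partial_k\sigma:\partial_k\eps(u)=\partial_e\sigma:\partial_e\nabla u+(\partial_f\sigma)e\cdot(\partial_e\nabla u)f+\big(\div\sigma-(\partial_e\sigma)e\big)\cdot(\partial_f\nabla u)f.
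\]
Korn's inequality for $v$ gives $\|D_j\nabla u\|\lesssim\|D_j\eps(u)\|+\|\nabla u\|$, and \eqref{T2} follows.

On $\partial\Omega$, the vectors $b$ and $\nabla w$ are both tangential, hence parallel. Thus $h_{kl}=a(b^k\partial_lw-b^l\partial_kw)$ belongs to $H_0^1$. By antisymmetry and \eqref{Jac}, we have $(\partial_lg,\partial_kh_{kl})=0$. The product rule yields \eqref{T3}.
\end{proof}

\begin{lemma}\label{Lem:H2}
Let $\B\in W^{1,r}$, $2<r<\infty$, be elliptic, and let $\psi\in(H_0^1)^2$ satisfy $-\div(\B\eps(\psi))=g\in L^2$. Then, with a constant depending only on $\Omega$, $r$ and the ellipticity bounds,
\[
\|\psi\|_{H^2}\lesssim\|g\|+\big(1+\|\nabla\B\|_r^{r/(r-2)}\big)\|\nabla\psi\|.
\]
\end{lemma}

\begin{proof}
By approximation in $W^{1,r}\subset L^\infty$, we may assume that $\B$ is smooth, so that $\psi\in H^2$. Put $\sigma=\B\eps(\psi)$, $Z=\|\psi\|_{H^2}$, $Y=\sum_j\|D_j\eps(\psi)\|$ and $\ell=\|g\|+\|(1+|\nabla\B|)\nabla\psi\|$. We have $\|\nabla\sigma-\B\nabla\eps(\psi)\|\lesssim\ell$. The identity $\partial_k\partial_l\psi_i=\partial_k\eps_{il}+\partial_l\eps_{ik}-\partial_i\eps_{kl}$ shows that $|\nabla^2\psi|\lesssim|\nabla\eps(\psi)|$. Hence \eqref{T1} and \eqref{T2} with $a=1$ give $Y^2\lesssim\ell(Z+\ell)$ and $Z^2\lesssim YZ+\ell(Z+\ell)$. Thus $Z\lesssim\ell$. By (P1), $\||\nabla\B|\nabla\psi\|\lesssim\|\nabla\B\|_r\|\nabla\psi\|^{1-2/r}Z^{2/r}$, and Young's inequality concludes the proof.
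\end{proof}

\section{Mathematical modeling}\label{sec:model}

\subsection{Cahn--Hilliard--Biot system}
The unknowns are the phase field $\phi$, the chemical potential $\mu$, the displacement $u$, the fluid content $\theta$ and the pressure $p$. We combine the strain $\eps(u)=\frac12(\nabla u+\nabla u^\top)$ and the fluid content into one variable $z=(\eps(u),\theta)$. The elastic and fluid energies of \cite{SBNR} have the joint density
\[
W(s,z)=\tfrac12(E-\T(s)):\C(s)(E-\T(s))+\tfrac12M(s)\big(\theta-\alpha(s)\operatorname{tr}E\big)^2,\qquad z=(E,\theta).
\]
Its partial derivatives are denoted by $W_s$ and $W_z$. The pair $(\sigma,p)=W_z(\phi,z)$ consists of the poroelastic stress and the pressure:
\begin{equation}\label{Stress}
\sigma=\C(\phi)(\eps(u)-\T(\phi))-\alpha(\phi)pI,\qquad p=M(\phi)(\theta-\alpha(\phi)\div u).
\end{equation}
With a viscous stress $\sigma_v=\C_v(\phi)\pt\eps(u)$, the system reads
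\begin{equation}\label{CHB}
\begin{aligned}
\pt\phi&=\div(m(\phi)\nabla\mu)+S_\phi(\phi,z),&\qquad \mu&=\Psi'(\phi)-\gamma\Delta\phi+W_s(\phi,z),\\
\pt\theta&=\div(\kappa(\phi)\nabla p)+S_\theta(\phi,z),&0&=\div(\sigma+\sigma_v)+S_u.
\end{aligned}
\end{equation}
The original model is the case $\C_v=0$. We impose homogeneous Neumann conditions on $\phi$, $\mu$ and $p$. The displacement lies in $U=\{v\in H^1(\Omega)^d:v|_{\Gamma_D}=0\}$, where $\Gamma_D\subset\partial\Omega$ is nonempty and relatively open. The load $S_u\in U'$ may include a traction on the rest of the boundary. The energy is
\[
\E(\phi,u,\theta)=\int_\Omega\Big(\frac\gamma2|\nabla\phi|^2+\Psi(\phi)+W(\phi,z)\Big)\,\mathrm dx-\langle S_u,u\rangle.
\]

\subsection{Discussion}
To pass to the limit in $W_s$, one needs strong convergence of both $\eps(u)$ and $\theta$. In \cite{F,AGH,RSBR} the strain and the fluid variables are treated one after the other, with the help of the viscosity. We treat them together, using that $W$ is uniformly convex in the pair $z$. In the resulting monotonicity inequality, the stress term is handled by the momentum balance. The pressure term tends to zero because $p$ is bounded in $L^2(H^1)$ and $\theta$ is compact in $L^2((H^1)')$. This combines Garcke's argument for the Cahn--Larch\'e system \cite{G03} with a duality familiar from elliptic--parabolic problems \cite{AL}. We discretize in time by minimization, as in \cite{G03}; a related numerical scheme appears in \cite{RS}.

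Uniqueness requires more, since $|z|^2\in L^\infty(L^1)$ is critical in two dimensions. The higher integrability (P3), of the kind used for Cahn--Larch\'e systems in \cite{G05}, first gives $H^2$-bounds. The main step is then to find a fixed scalar product $(Q\,\cdot,\cdot)$ on $L^2$ in which the nonlocal equation for $\theta$ is coercive up to the boundary. Since $Q$ does not depend on $\phi$, no time derivative of $\phi$ appears. We split time into intervals on which $\theta$ cannot concentrate, in the spirit of \cite{St}, and Gehring's lemma yields $z\in L^\infty(L^q)$ with $q>2$. The phase fields are then compared in a mobility-weighted dual norm, an idea taken from \cite{BB,CGGG}. The fluid contents are compared in the unweighted dual norm, by means of a commutator estimate for $\kappa(\phi)$.

\section{Well-posedness of the Cahn--Hilliard--Biot model}\label{sec:well}

\begin{assumption}\label{Ass}
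The dimension $d\ge1$ is arbitrary, and:
\begin{enumerate}[label=(A\arabic*),leftmargin=1cm]
\item $\phi_0\in H^1$, $\Psi(\phi_0)\in L^1$, $u_0\in U$, $\theta_0\in L^2$.
\item $\gamma>0$, $\Psi\in C^1(\R;\R_{\ge0})$, and $\Psi'(s)=o(s^2+\Psi(s))$ as $|s|\to\infty$.
\item $S_\phi$ and $S_\theta$ are continuous, $|S_\phi|\le C$, $|S_\theta(s,z)|\le C(1+|s|+|z|)$, and $S_u\in U'$.
\item $m$ and $\kappa$ are continuous and lie between two positive constants.
\item $\C$, $M$, $\alpha$ and $\T:\R\to\R^{d\times d}_{\rm sym}$ are $C^1$ with bounded derivatives. Moreover, $\C$ is elliptic, $\alpha$ is bounded, and $M$ lies between two positive constants. These four functions may also depend measurably on $x$, if these bounds and a bound on $\T(0)$ hold uniformly.
\item Either (a) $\C_v$ is a constant positive semidefinite tensor, possibly zero, or (b) $s\mapsto\C_v(s)$ is continuous and elliptic.
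\end{enumerate}
\end{assumption}

Condition (A2) admits all nonnegative polynomials as well as the potentials of \cite{F}. It implies $1+(s+r)^2+\Psi(s+r)\le e^{C|r|}(1+s^2+\Psi(s))$, so $\int_\Omega\Psi(\phi)$ is differentiable in bounded directions wherever it is finite. By (A5), the Hessian $\mathbb A(s)=W_{zz}(s,z)$ is bounded and uniformly positive definite, and
\begin{equation}\label{Growth}
W\ge\max\{0,\,c|z|^2-C(1+s^2)\},\qquad W+|W_s|+|W_z|^2\lesssim1+s^2+|z|^2.
\end{equation}
Let $\mathbb P$ be the orthogonal projection onto the range of $\C_v$, which does not depend on $s$. If $\C_v=0$, then $u_0$ plays no role and we set $u_0=0$.

\begin{definition}\label{Def}
A \emph{weak solution} of \eqref{CHB} consists of functions
\begin{gather*}
\phi\in L^\infty(H^1)\cap H^1((H^1)'),\qquad\theta\in L^\infty(L^2)\cap H^1((H^1)'),\\
\mu,p\in L^2(H^1),\qquad u\in L^\infty(U),
\end{gather*}
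with $\Psi(\phi)\in L^\infty(L^1)$ and $\mathbb P\eps(u)\in H^1(L^2)$, that satisfy \eqref{Stress} and, for a.e.\ $t$,
\begin{equation}\label{Weak}
\begin{aligned}
\langle\pt\phi,\zeta\rangle+(m(\phi)\nabla\mu,\nabla\zeta)&=(S_\phi(\phi,z),\zeta)&&\forall\zeta\in H^1,\\
\gamma(\nabla\phi,\nabla\zeta)+(\Psi'(\phi)+W_s(\phi,z),\zeta)&=(\mu,\zeta)&&\forall\zeta\in H^1\cap L^\infty,\\
(\sigma+\sigma_v,\eps(v))&=\langle S_u,v\rangle&&\forall v\in U,\\
\langle\pt\theta,\zeta\rangle+(\kappa(\phi)\nabla p,\nabla\zeta)&=(S_\theta(\phi,z),\zeta)&&\forall\zeta\in H^1.
\end{aligned}
\end{equation}
Here $\sigma_v=\C_v(\phi)\pt\mathbb P\eps(u)$. The initial conditions are $\phi(0)=\phi_0$, $\theta(0)=\theta_0$ and $\mathbb P\eps(u)(0)=\mathbb P\eps(u_0)$.
\end{definition}

We measure states by $\mathcal H(\phi,u,\theta)=1+\|\phi\|_{H^1}^2+\|\Psi(\phi)\|_1+\|u\|_{H^1}^2+\|\theta\|^2$.

\begin{theorem}[Existence of a weak solution]\label{Thm:Ex}
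Under Assumption~\ref{Ass}, and in particular for $\C_v=0$, there is a weak solution on $[0,T]$ with
\begin{equation}\label{Energy}
\operatorname*{ess\,sup}_{(0,T)}\mathcal H(\phi,u,\theta)+\int_0^T\Big(\|\nabla\mu\|^2+\|\nabla p\|^2+(\sigma_v,\pt\mathbb P\eps(u))\Big)\,\mathrm dt\le C\mathcal H(\phi_0,u_0,\theta_0),
\end{equation}
where $C$ does not depend on $\C_v$.

Moreover, consider such solutions for viscosities $\eta_k\C_v$ with $\eta_k\downarrow0$. A subsequence converges to a weak solution with zero viscosity. The convergence of $(\phi,u,\theta,p)$ is strong in $C([0,T];L^2)\times L^2(U)\times L^2(\OT)^2$, and that of $\mu$ is weak in $L^2(H^1)$.
\end{theorem}

For uniqueness we require more smoothness of the material laws, but none of them has to be constant.

\begin{theorem}[Regularity, continuous dependence and uniqueness]\label{Thm:Un}
In addition to Assumption~\ref{Ass}, suppose that:
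\begin{enumerate}[label=\textup{(B\arabic*)},leftmargin=1cm]
\item $d=2$, $\partial\Omega$ is smooth, $\Gamma_D=\partial\Omega$ and $S_u\in L^2(\Omega)^2$.
\item $\Psi\in C^2(\R)$ and $|\Psi''(s)|\le C(1+|s|^\nu)$ for some $\nu\ge1$.
\item $W$ does not depend on $x$, and $\C',\T',M',\alpha',\kappa,S_\theta$ are Lipschitz.
\item $m$, $m'$ and $S_\phi$ are Lipschitz.
\item Either $\C_v=0$, or $\C_v$ is constant and positive definite and $u_0\in H^2$.
\end{enumerate}
Then every weak solution satisfies $\phi\in L^2(H^2_n)$, $u\in L^2(H^2)$ and $\theta\in L^2(H^1)\cap C([0,T];L^2)$. If $\theta_0\in H^\beta$ for some $\beta>0$, then the weak solution is unique. Two weak solutions with such data satisfy
\begin{equation}\label{Cont}
\begin{aligned}
&\|\phi_1-\phi_2\|_{L^\infty((H^1)')\cap L^2(H^1)}+\|\theta_1-\theta_2\|_{L^\infty((H^1)')\cap L^2(L^2)}+\|u_1-u_2\|_{L^2(H^1)}\\
&\qquad+\|\mu_1-\mu_2\|_{L^2((H^1)')}+\|p_1-p_2\|_{L^2(L^2)}\\
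&\le C\big(\|\phi_{0,1}-\phi_{0,2}\|_*+\|\theta_{0,1}-\theta_{0,2}\|_*+\|u_{0,1}-u_{0,2}\|_{H^1}\big).
\end{aligned}
\end{equation}
The constant depends on the initial data only through $\beta$ and a bound for $\|\phi_{0,i}\|_{H^1}+\|\theta_{0,i}\|_{H^\beta}+\|u_{0,i}\|_{H^2}$, $i=1,2$.
\end{theorem}

We do not know whether uniqueness with variable parameters holds for $\beta=0$ or for $d=3$. The proofs are divided as follows.
\begin{enumerate}[leftmargin=.8cm]
\item \textbf{Approximate problem.} We discretize in time by minimization.
\item \textbf{Energy estimates.} A comparison argument gives uniform bounds.
\item \textbf{Strong convergence.} The strain and the fluid content converge strongly together.
\item \textbf{Limit process.} We let the time step, and then the viscosity, tend to zero.
\item \textbf{Regularity in space.} We construct $Q$ and derive $H^2$-bounds.
\item \textbf{Higher integrability.} We show that $z\in L^\infty(L^q)$ for some $q>2$.
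\item \textbf{Continuous dependence and uniqueness.} We compare two solutions in dual norms.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{Thm:Ex}]
\textbf{Step 1 (Approximate problem).}
Let $a$ be a function between two positive constants, and let $h\in L^2$ have zero mean. We denote by $\mathcal G_ah\in H^1$ the mean-free solution of $(a\nabla\mathcal G_ah,\nabla\zeta)=(h,\zeta)$ for all $\zeta\in H^1$, and we put $|h|_a^2=(h,\mathcal G_ah)$.

Let $\tau=T/N$ and $(\phi^0,u^0,\theta^0)=(\phi_0,u_0,\theta_0)$. We write $m^n,\kappa^n,\C_v^n,S_\phi^n,S_\theta^n$ for the corresponding functions evaluated at $(\phi^{n-1},z^{n-1})$. We choose $(\phi^n,u^n,\theta^n)$ as a minimizer of
\begin{align*}
\mathcal J_n=\E(\phi,u,\theta)+\frac1{2\tau}\Big(&|\phi-\phi^{n-1}-\tau S_\phi^n|_{m^n}^2+|\theta-\theta^{n-1}-\tau S_\theta^n|_{\kappa^n}^2\\
&+\big(\C_v^n\eps(u-u^{n-1}),\eps(u-u^{n-1})\big)\Big)
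\end{align*}
over those triples in $H^1\times U\times L^2$ for which the arguments of $|\cdot|_{m^n}$ and $|\cdot|_{\kappa^n}$ have zero mean.

All phase fields that occur satisfy $|\langle\phi\rangle|\le|\langle\phi_0\rangle|+T\sup|S_\phi|$. By \eqref{Growth}, $W\ge\delta(c|z|^2-C(1+s^2))$ for every $\delta\in(0,1)$. We take $\delta$ small and use the Poincar\'e and Korn inequalities. This gives $C_0\lesssim1+\langle\phi_0\rangle^2$ such that, for these phase fields,
\begin{equation}\label{Coer}
c\mathcal H\le\E+C_0\le C\mathcal H+C_0.
\end{equation}
Thus $\mathcal J_n$ is coercive. If $\phi_k\to\phi$ and $z_k\rightharpoonup z$ in $L^2$, then $W(\phi_k,z)$ converges in $L^1$, $W_z(\phi_k,z)$ converges in $L^2$, and
\[
W(\phi_k,z_k)\ge W(\phi_k,z)+W_z(\phi_k,z)\cdot(z_k-z).
\]
Together with Fatou's lemma for $\Psi$, this shows that $\mathcal J_n$ is weakly lower semicontinuous. Hence a minimizer exists.

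Put $(\sigma^n,p^n)=W_z(\phi^n,z^n)$. Variation of $\theta$ shows that $p^n$ differs by a constant from $-\tau^{-1}\mathcal G_{\kappa^n}(\theta^n-\theta^{n-1}-\tau S_\theta^n)$, so $p^n\in H^1$. Define
\[
\mu^n=-\tau^{-1}\mathcal G_{m^n}(\phi^n-\phi^{n-1}-\tau S_\phi^n)+\langle\Psi'(\phi^n)+W_s(\phi^n,z^n)\rangle.
\]
The Euler--Lagrange equations are then \eqref{Weak}, with backward difference quotients in place of time derivatives and with $m^n,\kappa^n,\C_v^n,S_\phi^n,S_\theta^n$ as coefficients and sources.

\medskip\noindent\textbf{Step 2 (Energy estimates).}
Let $e(r)$ be the value of $\E+C_0$ at
\begin{equation}\label{Comp}
\big(\phi^{n-1}+r\langle S_\phi^n\rangle,\ u^{n-1},\ \theta^{n-1}+rS_\theta^n\big),\qquad0\le r\le\tau.
\end{equation}
By (A2), (A3), \eqref{Growth} and \eqref{Coer}, we have $e'(r)\le C(e(r)+e(0))$. Hence $e(\tau)\le(1+C\tau)e(0)$. For $r=\tau$ the triple \eqref{Comp} is admissible, and there $\mathcal J_n-\E=\frac\tau2|S_\phi^n-\langle S_\phi^n\rangle|_{m^n}^2\le C\tau$. With $\E^n=\E(\phi^n,u^n,\theta^n)$ and $\dot u^n=(u^n-u^{n-1})/\tau$, minimality gives
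\begin{equation}\label{Disc}
\E^n+C_0+\frac\tau2\int_\Omega\Big(m^n|\nabla\mu^n|^2+\kappa^n|\nabla p^n|^2+\C_v^n\eps(\dot u^n):\eps(\dot u^n)\Big)\le(1+C\tau)(\E^{n-1}+C_0).
\end{equation}
Iteration yields the discrete form of \eqref{Energy}, with $C$ independent of $\tau$ and $\C_v$. The means of $\mu^n$ and $p^n$ are bounded by $C\mathcal H(\phi^n,u^n,\theta^n)$.

Let $\phi_\tau$ and $\phi_\tau^-$ equal $\phi^n$ and $\phi^{n-1}$ on $((n-1)\tau,n\tau]$, and let $\hat\phi_\tau$ be the piecewise affine interpolant. We use the same notation for the other variables. By the discrete equations, $\pt\hat\phi_\tau$ and $\pt\hat\theta_\tau$ are bounded in $L^2((H^1)')$. Thus the interpolants of $\phi$, and those of $\theta$, differ by $O(\sqrt\tau)$ in $L^\infty((H^1)')$. By the Aubin--Lions--Simon lemma \cite{Si} and interpolation, a subsequence satisfies
\begin{equation}\label{Conv}
\begin{aligned}
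\hat\phi_\tau,\phi_\tau,\phi_\tau^-&\to\phi&&\text{strongly in }L^\infty(L^2)\text{ and weakly* in }L^\infty(H^1),\\
\hat\theta_\tau,\theta_\tau&\to\theta&&\text{strongly in }L^\infty((H^1)')\text{ and weakly* in }L^\infty(L^2),\\
\hat u_\tau,u_\tau&\to u&&\text{weakly* in }L^\infty(U),\\
\mathbb P\eps(\hat u_\tau)&\to\mathbb P\eps(u)&&\text{weakly in }H^1(L^2),\\
(\mu_\tau,p_\tau)&\to(\mu,p)&&\text{weakly in }L^2(H^1)^2.
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step 3 (Strong convergence).}
We claim that $z_\tau\to z$ in $L^2(\OT)$. By \eqref{Growth} and \eqref{Conv}, $W_z(\phi_\tau,z)$ converges strongly in $L^2(\OT)$. Moreover, for every $t\le T$,
\begin{equation}\label{Pair}
|(p_\tau,\theta_\tau-\theta)_{\Omega_t}|\le\|p_\tau\|_{L^2(H^1)}\|\theta_\tau-\theta\|_{L^2((H^1)')}\to0.
\end{equation}
Let $\sigma_{v,\tau}=\C_v(\phi_\tau^-)\eps(\pt\hat u_\tau)$. We use uniform convexity, \eqref{Pair}, and the discrete momentum balance tested with $u_\tau-u$:
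\begin{equation}\label{Mono}
\begin{aligned}
c\|z_\tau-z\|_{L^2(\OT)}^2&\le\big(W_z(\phi_\tau,z_\tau)-W_z(\phi_\tau,z),z_\tau-z\big)_\OT\\
&=(\sigma_\tau,\eps(u_\tau-u))_\OT+(p_\tau,\theta_\tau-\theta)_\OT+o(1)\\
&=-(\sigma_{v,\tau},\eps(u_\tau-u))_\OT+o(1).
\end{aligned}
\end{equation}
For $\C_v=0$, this proves the claim.

In case (a) of (A6), put $E=\C_v^{1/2}\eps(u)\in H^1(L^2)$. Then
\begin{align*}
(\sigma_{v,\tau},\eps(u_\tau))_\OT&\ge\tfrac12\|\C_v^{1/2}\eps(u^N)\|^2-\tfrac12\|E(0)\|^2,\\
(\sigma_{v,\tau},\eps(u))_\OT&\to\tfrac12\|E(T)\|^2-\tfrac12\|E(0)\|^2.
\end{align*}
Since $\C_v^{1/2}\eps(u^N)\rightharpoonup E(T)$ in $L^2$, the claim again follows from \eqref{Mono}.

In case (b), the function $v_\tau=\pt(\hat u_\tau-u)$ tends to zero weakly in $L^2(U)$. We test the formula for $p_\tau$ with $\theta_\tau-\theta$ and use \eqref{Pair}, and we test the discrete momentum balance with $v_\tau$. This gives
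\begin{align*}
\|z_\tau-z\|_{L^2(\Omega_t)}^2&\lesssim\|\eps(u_\tau-u)\|_{L^2(\Omega_t)}^2+o(1),\\
\|\eps(v_\tau)\|_{L^2(\Omega_t)}^2&\lesssim\|z_\tau-z\|_{L^2(\Omega_t)}^2+o(1).
\end{align*}
In the second line we used that $\C_v(\phi_\tau^-)\eps(\pt u)$ and $W_z(\phi_\tau,z)$ converge strongly. Now $u_\tau-\hat u_\tau\to0$ in $L^2(U)$ and $\hat u_\tau(0)=u(0)$. By Fatou's lemma, the bounded function $f(t)=\limsup_{\tau\to0}\|\eps(v_\tau)\|_{L^2(\Omega_t)}^2$ therefore satisfies $f(t)\lesssim\int_0^tf$. Hence $f=0$, and the claim follows.

\medskip\noindent\textbf{Step 4 (Limit process).}
By continuity of translations, also $z_\tau^-\to z$ in $L^2(\OT)$. By the growth conditions, $W_s(\phi_\tau,z_\tau)$ converges in $L^1(\OT)$, while $W_z(\phi_\tau,z_\tau)$ and the sources converge in $L^2(\OT)$, in each case to the value at $(\phi,z)$. By (A2), $|\Psi'(s)|\le\delta(s^2+\Psi(s))+C_\delta$ for every $\delta>0$. Thus $\Psi'(\phi_\tau)$ is equi-integrable and converges to $\Psi'(\phi)$ in $L^1(\OT)$. The coefficients $m,\kappa,\C_v$ at $\phi_\tau^-$ are bounded and converge in measure. Hence the limit satisfies \eqref{Stress} and \eqref{Weak}. The initial conditions follow from \eqref{Conv}, and \eqref{Energy} follows by lower semicontinuity.

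For the viscosities $\eta_k\C_v$, the estimate \eqref{Energy} gives $\|\sigma_{v,k}\|_{L^2(\OT)}^2\lesssim\eta_k$. Together with \eqref{Weak}, it also gives all the convergences in \eqref{Conv} except the fourth. Thus \eqref{Mono} holds for this sequence, and its right-hand side tends to zero. We pass to the limit as above.
\end{proof}

The same proof applies if $p=0$ is prescribed on a part of the boundary with positive measure, as in \cite{AGH}. One uses the corresponding subspace of $H^1$ in the fluid equation and drops the constraint on the mean of $\theta$ in Step~1.

\begin{proof}[Proof of Theorem~\ref{Thm:Un}]
We assume $\C_v=0$ and treat the viscous case at the end. We consider arbitrary weak solutions. For now, constants may depend on their norms in Definition~\ref{Def}. By (B3),
\begin{equation}\label{Growth2}
|W_{sz}|\lesssim1+|s|+|z|,\qquad|W_{ss}|\lesssim(1+|s|+|z|)^2\quad\text{a.e.}
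\end{equation}

\noindent\textbf{Step 5 (Regularity in space).}
We fix a time at which $\mu,p\in H^1$ and \eqref{Stress}, \eqref{Weak}$_{2,3}$ hold. This step does not involve $m$ or $S_\phi$. Its constants depend on the solution only through a bound for $\mathcal H(\phi,u,\theta)$.

\smallskip\noindent\textbf{Step 5a.}
Let $\B=\C+\alpha^2M\,I\otimes I$. With all coefficients evaluated at $\phi$, the momentum balance has the two forms
\[
-\div(\C\eps(u))=S_u-\div(\C\T+\alpha pI),\qquad-\div(\B\eps(u))=S_u-\div(\C\T+\alpha M\theta I).
\]
By (P3) and $\theta=p/M+\alpha\div u$, there is $q_0\in(2,4)$ with
\begin{equation}\label{Meyers}
\|z\|_q\lesssim1+\min\{\|p\|_q,\|\theta\|_q\},\qquad2\le q\le q_0.
\end{equation}
In particular, $W_s(\phi,z)\in L^{q_0/2}$. From
\begin{equation}\label{Res}
\gamma\phi=\N\mu+\N\big(\gamma\phi-\Psi'(\phi)-W_s(\phi,z)\big)
\end{equation}
we get $\phi\in W^{2,q_0/2}\subset W^{1,q_0}$. Lemma~\ref{Lem:H2}, applied to the first form of the momentum balance, gives $u\in H^2$. Thus $z\in L^4$. Then $\phi\in H_n^2$ by \eqref{Res}, and finally $\theta\in H^1$.

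\smallskip\noindent\textbf{Step 5b.}
We put
\[
A=1+\|\phi\|_{H^2},\qquad Z=1+\|u\|_{H^2}+\|\theta\|_{H^1},\qquad P=1+\|\nabla p\|,\qquad Y^2=\sum_j\|D_jz\|^2.
\]
Then $Y\lesssim Z\lesssim1+\|\nabla z\|$. Let $\ell=(AZ)^{1/2}$ and $\mathcal R=\ell(A+Z)$, so that $\mathcal R\le\delta Z^2+C_\delta A^2$ for every $\delta>0$. By (P1),
\[
\big\|(1+|\nabla\phi|)(1+|\phi|+|\nabla u|+|\theta|)\big\|\lesssim\ell.
\]
Hence \eqref{Growth2} gives
\begin{equation}\label{Grad}
\|\nabla(\sigma,p)-\mathbb A(\phi)\nabla z\|\lesssim\ell,\qquad\|\nabla\sigma\|+\|\nabla p\|\lesssim Z+\ell\lesssim Z+A.
\end{equation}
We apply Lemma~\ref{Lem:Tan} with $a=\kappa=\kappa(\phi)$. Since $\div\sigma=-S_u$, the right-hand sides of \eqref{T1} and \eqref{T2} are at most $C\mathcal R$ and $C(YZ+\mathcal R)$. The positivity of $\mathbb A$ and \eqref{Grad} now yield
\begin{equation}\label{Two}
\sum_j(\kappa D_jp,D_j\theta)\ge cY^2-C\mathcal R,\qquad(\kappa\nabla p,\nabla\theta)\ge cZ^2-CY^2-C\mathcal R.
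\end{equation}
We fix $\Lambda>0$ with $\Lambda c\ge C$ for the constants in \eqref{Two}.

Since $b_j$ is tangential, $D_j$ extends to a bounded operator $L^2\to(H^1)'$ by $\langle D_jg,\zeta\rangle=-(g,\div(\zeta b_j))$. We define
\[
Qg=g-\Lambda\sum_j\div\big((\N D_jg)\,b_j\big),\quad\text{so that}\quad(Qg,h)=(g,h)+\Lambda\sum_j\langle D_jh,\N D_jg\rangle.
\]
The operator $Q$ is symmetric and positive definite on $L^2$, bounded on $L^2$ and on $H^1$, and independent of time. The function $w_j=\N D_j\theta$ satisfies $\|w_j\|_{H^1}\lesssim1$, $\|w_j\|_{H^2}\lesssim Z$ and $-\Delta w_j=D_j\theta-w_j$. Therefore \eqref{T3} and (P1) give
\[
-(\kappa\nabla p,\nabla\div(w_jb_j))\ge(\kappa D_jp,D_j\theta)-C\mathcal R.
\]
Combining this with \eqref{Two}, we obtain the coercivity estimate
\begin{equation}\label{Garding}
(\kappa(\phi)\nabla p,\nabla Q\theta)\ge cZ^2-CA^2.
\end{equation}
Since $\|Q\theta\|_{H^1}\lesssim Z$, it follows that $Z\lesssim P+A$.

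\smallskip\noindent\textbf{Step 5c.}
We multiply the equation for $\mu$ by $-\Delta\phi$, and we apply (P1) to $z$:
\begin{equation}\label{AEst}
cA^2\le(\nabla\mu,\nabla\phi)+C(1+\|z\|_4^4),\qquad\|z\|_4^4\lesssim\|z\|_{q_0}^{q_0}Z^{4-q_0}.
\end{equation}
By \eqref{Meyers} and (P1), $\|z\|_{q_0}^{q_0}\lesssim P^{q_0-2}$. Since $4-q_0<2$, we get
\[
\|z\|_4^4\le CP^{q_0-2}(P+A)^{4-q_0}\le\delta A^2+C_\delta P^2.
\]
Consequently,
\begin{equation}\label{H2}
c(A^2+Z^2)\le(\nabla\mu,\nabla\phi)+CP^2.
\end{equation}
Integration in time and (P4) prove the asserted regularity.

\medskip\noindent\textbf{Step 6 (Higher integrability).}
Let $\theta_0\in H^\beta$, where we may assume $\beta<1$. We show that there are $q\in(2,q_0]$ and $r_0>2$ with
\begin{equation}\label{High}
\|z\|_{L^\infty(L^q)}+\|\nabla p\|_{L^{r_0}(L^2)}\le C.
\end{equation}
Here $q$, $r_0$ and $C$ may also depend on $\beta$ and $\|\theta_0\|_{H^\beta}$.

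\smallskip\noindent\textbf{Step 6a.}
Put $y=\|\theta\|_{H^1}^2+\|\pt\theta\|_*^2$. By \eqref{Weak}$_4$ and \eqref{Grad}, $y\lesssim Z^2+A^2$, and so $\int_0^Ty\le C$. We test \eqref{Weak}$_4$ with $Q\theta$ and use \eqref{Garding}:
\begin{equation}\label{QEst}
\ddt(Q\theta,\theta)+c(y+Z^2)\le CA^2.
\end{equation}
For $K\ge1$, let $\theta^K=(|\theta|-K)_+$. By (P1), $\|\theta\|_{q_0}^{q_0}\lesssim K^{q_0}+\|\theta^K\|^2Z^{q_0-2}$. Hence \eqref{Meyers} and \eqref{AEst} give, with a constant independent of $K$,
\[
A^2\lesssim1+\|\nabla\mu\|+K^{q_0}Z^{4-q_0}+\|\theta^K\|^2Z^2.
\]
Thus there is $\delta_0>0$, independent of $K$, such that
\begin{equation}\label{Small}
\ddt(Q\theta,\theta)+cy\le C_K(1+\|\nabla\mu\|)\qquad\text{for a.e.\ $t$ with }\|\theta^K(t)\|^2\le2\delta_0.
\end{equation}
The right-hand side of \eqref{Small} belongs to $L^2(0,T)$, whereas that of \eqref{QEst} was only known to be integrable.

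\smallskip\noindent\textbf{Step 6b.}
We split $[0,T]$ into at most $1+\delta_0^{-1}\int_0^Ty$ intervals $[t_0,t_1]$ with $\int_{t_0}^{t_1}y\le\delta_0$. Consider one of them, and suppose that $\theta(t_0)\in H^\beta$. Since $H^\beta\subset L^{2/(1-\beta)}$, we can choose $K$ in terms of $\beta$ and $\|\theta(t_0)\|_{H^\beta}$ such that $\|\theta^K(t_0)\|^2\le\delta_0$. By (P4), $\ddt\|\theta^K\|^2\le2\|\pt\theta\|_*\|\theta\|_{H^1}\le y$. Hence \eqref{Small} holds a.e.\ on $(t_0,t_1)$.

Choose $r\in(2,4]$ with $1-2/r<\beta$. By (P4) and a cutoff, we may redefine $\theta$ on $(-\infty,t_0)$ as a function in $\mathbb W_r$ that has the trace $\theta(t_0)$ and vanishes for $t<t_0-1$. We redefine $y$ accordingly. For $t<t_0$ we have $|\ddt(Q\theta,\theta)|\lesssim y$, and $y\in L^{r/2}(-\infty,t_0)$. Therefore
\[
\ddt(Q\theta,\theta)+cy\le g\quad\text{on }(-\infty,t_1),
\]
where $g\ge0$ is supported in $[t_0-1,t_1]$ and $\|g\|_{L^{r/2}}\le C$. For a.e.\ $t'$ and all $t\in(t',t_1]$, the positivity of $Q$ gives
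\[
c\int_{t'}^ty\le2\big(Q\theta(t'),\theta(t')-\theta(t)\big)+\int_{t'}^tg\le C\sqrt{y(t')}\int_{t'}^t\sqrt y+\int_{t'}^tg.
\]
We set $y=g=0$ after $t_1$. The inequality between the outer terms then holds for a.e.\ $t'\in\R$ and all $t>t'$. Given an interval $J$, let $t$ be its right endpoint, and average over $t'$ in the left component of $2J\setminus J$. The result is the hypothesis of (P5). Thus $\theta$ is bounded in $\mathbb W_{r_1}(-\infty,t_1)$ for some $r_1>2$. By (P4), it is bounded in $C([t_0,t_1];H^{\beta_1})$ for some $\beta_1\in(0,1)$.

We start at $t_0=0$ and repeat the argument on the next interval with $\beta_1$ in place of $\beta$. After finitely many steps, we have bounds for $\theta$ in $L^\infty(L^q)$ and for $\pt\theta$ in $L^{r_0}((H^1)')$, with $q\in(2,q_0]$ and $r_0>2$. Testing \eqref{Weak}$_4$ with $p$ shows that $\|\nabla p\|\lesssim1+\|\pt\theta\|_*$. Together with \eqref{Meyers}, this proves \eqref{High}.

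\smallskip\noindent\textbf{Step 6c.}
By \eqref{High}, the last term of \eqref{Res} is bounded in $W^{2,q/2}\subset W^{1,q}$, uniformly in time. Hence $\|\mu\|_*=\|\N\mu\|_{H^1}\lesssim1$, and so $\|\N\mu\|_{H^2}\lesssim\|\mu\|\lesssim\|\mu\|_{H^1}^{1/2}$. With $a=1-2/q$, we conclude from (P1) that
\begin{equation}\label{PhiQ}
\|\nabla\phi\|_q\lesssim\big(1+\|\mu\|_{H^1}^{1/2}\big)^a.
\end{equation}

\medskip\noindent\textbf{Step 7 (Continuous dependence and uniqueness).}
We take two weak solutions with $\theta_{0,i}\in H^\beta$, and common exponents $q,r_0$ in \eqref{High}. From now on, $\phi,\mu,u,\theta,p,z,\sigma,S_\phi,S_\theta$ denote differences, and $m_i=m(\phi_i)$, $\kappa_i=\kappa(\phi_i)$. We put
\begin{gather*}
\Y=\|\phi\|_*+\|\theta\|_*,\qquad\D=\|\phi\|_{H^1}+\|z\|,\qquad L=1+\|\nabla\phi_1\|_4^2,\\
\lambda=1+\sum_i\|\mu_i\|_{H^1}^{1/2},\qquad\omega=1+\sum_i(|\phi_i|^\nu+|z_i|).
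\end{gather*}
Then $\Y\lesssim\D\lesssim1$. The functions $L^2$ and $\lambda^4$ are integrable in time, and $\omega\in L^\infty(L^q)$. We call a term \emph{admissible} if, for every $\delta>0$, its modulus is at most $\delta\D^2+f_\delta\Y^2$ with $\|f_\delta\|_{L^1(0,T)}\le C_\delta$.

Let $q^*=2/a$, so that $1/q+1/q^*=1/2$. We have $\|\phi\|^2\le\D\Y$ and
\[
\|\omega\phi\|\lesssim\|\phi\|_{q^*}\lesssim\Y^{a/2}\D^{1-a/2}.
\]
Thus $\D\Y$, $\|\phi\|^2$ and $\D\|\omega\phi\|$ are admissible. By \eqref{Growth2} and (B2),
\begin{equation}\label{Diff}
|(\sigma,p)-\mathbb A(\phi_1)z|\lesssim\omega|\phi|,\qquad|\mu+\gamma\Delta\phi|\lesssim\omega(|z|+\omega|\phi|).
\end{equation}
Since $\|\omega\zeta\|\lesssim\|\zeta\|_{H^1}$ and the sources are Lipschitz, it follows that
\begin{equation}\label{Diff2}
\|\sigma\|+\|p\|+\|\mu\|_*+\|S_\phi\|+\|S_\theta\|\lesssim\D,\qquad(\mu,\phi)\ge\gamma\|\nabla\phi\|^2-C\D\|\omega\phi\|.
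\end{equation}

\smallskip\noindent\textbf{First testing.}
Let $w\in H^1$ solve $(m_1\nabla w,\nabla\zeta)+(w,\zeta)=(\phi,\zeta)$ for all $\zeta\in H^1$. Then $F=(\phi,w)$ is comparable to $\|w\|_{H^1}^2$ and to $\|\phi\|_*^2$. Testing with $\zeta/m_1$ shows that
\[
w=\N\big(w+(\phi-w+\nabla m_1\cdot\nabla w)/m_1\big).
\]
For a.e.\ $t$, the gradient $\nabla m_1$ lies in every $L^r$ with $r<\infty$. By (P2) we get first $w\in W^{2,4/3}\subset W^{1,4}$ and then $w\in W^{2,q}$.

If $\Y=0$, then $w=0$. Otherwise we put $k=\lambda+(\D/\Y)^{1/2}$, so that $\|\phi\|\le k\Y$ and $\|\phi\|_q\lesssim k^{1+a}\Y$. By (P2), \eqref{PhiQ} and (P1),
\[
\|w\|_{W^{2,q}}\lesssim k^{1+a}\Y+k^a\|\nabla w\|_\infty,\qquad\|\nabla w\|_\infty\lesssim\Y^{a/(1+a)}\|w\|_{W^{2,q}}^{1/(1+a)}.
\]
Young's inequality and interpolation give
\begin{equation}\label{WEst}
\|w\|_{W^{2,q}}\lesssim k^{1+a}\Y,\qquad\|\nabla w\|_\infty\lesssim k\Y,\qquad\|\nabla w\|_{q^*}\lesssim k^{1-a}\Y.
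\end{equation}
By H\"older's inequality and \eqref{PhiQ},
\begin{equation}\label{WProd}
\big\|m'(\phi_1)|\nabla w|^2\big\|_{H^1}+\|\phi\nabla w\|\lesssim k^2\Y^2\lesssim\lambda^2\Y^2+\D\Y.
\end{equation}

Next we show that $F\in W^{1,1}(0,T)$ and
\begin{equation}\label{Chain}
F'=2\langle\pt\phi,w\rangle-\big\langle\pt\phi_1,m'(\phi_1)|\nabla w|^2\big\rangle.
\end{equation}
Let a superscript $+$ denote evaluation at $t+h$. The equations for $w$ and $w^+$ give
\[
F^+-F=(\phi^+-\phi,w^++w)-(\phi_1^+-\phi_1,\Phi_h),
\]
where $\Phi_h=\nabla w\cdot\nabla w^+\int_0^1m'(\phi_1+r(\phi_1^+-\phi_1))\,\mathrm dr$. For $0\le b\le2$ we have $k^b\Y\lesssim\lambda^b$, because $\Y,\D\lesssim1$. Hence \eqref{WEst} and \eqref{PhiQ} yield $\|\Phi_h\|_{H^1}\lesssim(\lambda+\lambda^+)^2$, which is bounded in $L^2$ in time. On compact subintervals of $(0,T)$, the function $\Phi_h$ converges to $m'(\phi_1)|\nabla w|^2$ in $L^1(L^1)$, and therefore weakly in $L^2(H^1)$. The difference quotients of $\phi$ and $\phi_1$ converge strongly in $L^2((H^1)')$. Dividing by $h$ and letting $h\to0$ gives \eqref{Chain} in distributions. Its right-hand side is integrable on $(0,T)$.

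We test the difference of the equations \eqref{Weak}$_1$ with $w$. Since $(m_1\nabla\mu,\nabla w)=(\mu,\phi-w)$, we obtain
\[
\tfrac12F'+(\mu,\phi)=(\mu+S_\phi,w)-\big((m_1-m_2)\nabla\mu_2,\nabla w\big)-\tfrac12\big\langle\pt\phi_1,m'(\phi_1)|\nabla w|^2\big\rangle.
\]
We have $\|\nabla\mu_2\|+\|\pt\phi_1\|_*\lesssim\lambda^2$. By \eqref{Diff2} and \eqref{WProd}, the right-hand side is at most $C(\lambda^4\Y^2+\lambda^2\D\Y)$. Therefore
\begin{equation}\label{First}
\tfrac12F'+\gamma\|\phi\|_{H^1}^2\le\text{admissible terms}.
\end{equation}

\smallskip\noindent\textbf{Second testing.}
Let $v=\N\theta$, so that $\|v\|_{H^1}\le\Y$ and $\|v\|_{H^2}\lesssim\D$. We test the difference of the equations \eqref{Weak}$_4$ with $v$ and use $(\nabla(\kappa_1p),\nabla v)=(\kappa_1p,\theta-v)$:
\begin{equation}\label{ThetaEq}
\frac12\ddt\|\theta\|_*^2+(\kappa_1p,\theta)=(\kappa_1p+S_\theta,v)+(p\nabla\kappa_1,\nabla v)-\big((\kappa_1-\kappa_2)\nabla p_2,\nabla v\big).
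\end{equation}
The first two terms on the right are bounded by $C\D\Y$ and $CL^{1/2}\D^{3/2}\Y^{1/2}$, so they are admissible. For $r>2$, the third is bounded by
\[
C\|\nabla p_2\|\|\phi\|_r\|\nabla v\|_{2r/(r-2)}\lesssim\|\nabla p_2\|\,\D^{1+1/r}\Y^{1-1/r}.
\]
We choose $r$ so large that $2r/(r-1)\le r_0$. Then this term is admissible by \eqref{High}. On the left-hand side, \eqref{Diff} gives
\begin{equation}\label{Lower}
(\kappa_1p,\theta)\ge c\|z\|^2-C\D\|\omega\phi\|-(\kappa_1\sigma,\eps(u)).
\end{equation}

It remains to show that $(\kappa_1\sigma,\eps(u))$ is admissible. Recall that $\div\sigma=0$. Let $\delta\in(0,1)$ and $N=L/\delta^2$. We split $u=u^\flat+u^\sharp$, where $u^\flat$ is the projection onto the eigenfunctions of the Dirichlet Laplacian with eigenvalues at most $N^2$. Then
\[
\|\Delta u^\flat\|\le N\|\nabla u^\flat\|,\qquad\|u^\sharp\|_4\lesssim N^{-1/2}\|\nabla u\|.
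\]
The constants in the rest of this testing do not depend on $\delta$. Testing $\div\sigma=0$ with $\kappa_1u^\sharp$ gives
\[
|(\kappa_1\sigma,\eps(u^\sharp))|=|(\sigma,u^\sharp\otimes\nabla\kappa_1)|\lesssim(L/N)^{1/2}\D^2=\delta\D^2.
\]
To estimate $u^\flat$, let $\psi\in(H_0^1)^2$ solve $\div(\B(\phi_1)\eps(\psi))=\Delta u^\flat$. Then $\|\nabla\psi\|\lesssim\|\nabla u^\flat\|$. Lemma~\ref{Lem:H2} with $r=4$ gives $\|\psi\|_{H^2}\lesssim N\|\nabla u^\flat\|$, since $L\le N$. With $\chi=\alpha(\phi_1)M(\phi_1)$, we deduce
\[
\|\chi\div\psi\|_{H^1}\lesssim\|\psi\|_{H^2}+L^{1/2}\|\nabla\psi\|_4\lesssim N\|\nabla u^\flat\|.
\]
By \eqref{Diff}, $|\sigma-\B(\phi_1)\eps(u)+\chi\theta I|\lesssim\omega|\phi|$. Using $(\sigma,\eps(\psi))=0$, we find
\begin{align*}
\|\nabla u^\flat\|^2=(\nabla u^\flat,\nabla u)=(\B(\phi_1)\eps(u),\eps(\psi))&\le(\theta,\chi\div\psi)+C\|\omega\phi\|\|\nabla\psi\|\\
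&\lesssim(N\Y+\|\omega\phi\|)\|\nabla u^\flat\|.
\end{align*}
Altogether, $|(\kappa_1\sigma,\eps(u))|\lesssim\delta\D^2+\delta^{-2}L\D\Y+\D\|\omega\phi\|$ for every $\delta\in(0,1)$. Hence this term is admissible, and \eqref{ThetaEq} and \eqref{Lower} give
\begin{equation}\label{Second}
\frac12\ddt\|\theta\|_*^2+c\|z\|^2\le\text{admissible terms}.
\end{equation}

\smallskip\noindent\textbf{Together.}
The sum of \eqref{First} and \eqref{Second} yields
\[
\ddt\big(F+\|\theta\|_*^2\big)+c\D^2\le f\,\big(F+\|\theta\|_*^2\big),\qquad\|f\|_{L^1(0,T)}\le C.
\]
Gronwall's inequality, Korn's inequality and \eqref{Diff2} give \eqref{Cont}, and in particular uniqueness. Each solution is therefore the one of Theorem~\ref{Thm:Ex}. Its norms are bounded through \eqref{Energy}, which gives the stated dependence of the constant.

\smallskip\noindent\textbf{The viscous case.}
Let $\C_v$ be constant and positive definite, and put $\mathcal L=-\div(\C_v\eps(\cdot))$ with Dirichlet conditions. For given $\phi$ and $p$, the momentum balance is the linear ordinary differential equation
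\[
\pt u=\mathcal L^{-1}\div(\C\eps(u))+\mathcal L^{-1}\big(S_u-\div(\C\T+\alpha pI)\big),\qquad u(0)=u_0,
\]
which has only one solution in $H_0^1$. By (P3), its coefficient operator is also bounded on $W_0^{1,4}$, and its forcing lies in $L^2(W_0^{1,4})$. Hence $u\in L^\infty(W^{1,4})$. Since $p\in L^4(\OT)$ by (P1), we get $z\in L^4(\OT)$, and then $\phi\in L^2(H^2_n)$ by \eqref{Res}. On $H^2\cap H_0^1$, the coefficient operator has norm at most $C(1+\|\nabla\phi\|_4)$, which is integrable in time, and the forcing lies in $L^2(H^2)$. Thus $\|u\|_{L^\infty(H^2)}\le C$ and $\theta\in L^2(H^1)$.

With this bound, \eqref{Meyers} is immediate, and \eqref{Grad} and \eqref{AEst} hold as before. Moreover, $\|\nabla p-M(\phi)\nabla\theta\|\lesssim\ell$, so \eqref{Garding} holds with $Q=\mathrm{Id}$. Step~6 therefore applies without change. In Step~7 we add $\|u\|_{H^1}$ to $\Y$. That step used the momentum balance only to estimate $(\kappa_1\sigma,\eps(u))$, which is now bounded directly by $C\D\Y$. Testing the difference of the momentum balances with $u$ gives
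\[
\frac12\ddt(\C_v\eps(u),\eps(u))=-(\sigma,\eps(u))\lesssim\D\Y.
\]
We add this to \eqref{First} and \eqref{Second} and conclude as before.
\end{proof}

\section{Existence for the degenerate Cahn--Hilliard--Biot model}\label{sec:deg}

In the simulations of \cite{F}, the viscosity is $10^{-16}$ and the mobility is $10^{-16}+\frac12\phi^2(1-\phi)^2$. It is thus natural to ask for solutions when both small constants are zero. We use the entropy method of Elliott and Garcke \cite{EG}. The new obstacle is the term $(W_s,\Delta\phi)$ in the entropy balance, and \eqref{H2} controls it.

Let $m\in C^1([0,1])$ be positive in $(0,1)$ with $m(0)=m(1)=0$, and extend it by zero. Define $G:[0,1]\to[0,\infty]$ by $G''=1/m$ and $G(\frac12)=G'(\frac12)=0$.

\begin{theorem}[Existence for degenerate mobility]\label{Thm:Deg}
Let $m$ be as above and $\C_v=0$. Let the other parts of Assumption~\ref{Ass} and \textup{(B1)--(B3)} hold. Suppose that $S_\phi=S_\phi(\phi)$ is Lipschitz, vanishes outside $(0,1)$, and satisfies $S_\phi G'\le C$ on $(0,1)$. Let $0\le\phi_0\le1$ and $G(\phi_0)\in L^1$. Then there are
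\begin{gather*}
\phi\in L^\infty(H^1)\cap L^2(H^2_n)\cap H^1((H^1)'),\qquad u\in L^\infty(U)\cap L^2(H^2),\\
\theta\in\mathbb W_2(0,T),\qquad p\in L^2(H^1),\qquad\mu\in L^2(\OT),\qquad J_\phi\in L^2(\OT)^2,
\end{gather*}
with $0\le\phi\le1$, $\phi(0)=\phi_0$ and $\theta(0)=\theta_0$, that satisfy \eqref{Stress}, \eqref{Weak}$_{2,3,4}$ and, for a.e.\ $t$,
\begin{equation}\label{Flux}
\langle\pt\phi,\zeta\rangle=(J_\phi,\nabla\zeta)+(S_\phi(\phi),\zeta),\qquad(J_\phi,\xi)=\big(\mu,\div(m(\phi)\xi)\big)
\end{equation}
for all $\zeta\in H^1$ and all $\xi\in C^1(\overline\Omega)^2$ tangent to $\partial\Omega$.
\end{theorem}

The second identity in \eqref{Flux} is the weak form of $J_\phi=-m(\phi)\nabla\mu$. The conditions on $m$ and $S_\phi$ hold for $m=\frac12\phi^2(1-\phi)^2$ and the cut-off logistic source of \cite{F}.

\begin{proof}
\textbf{Energy estimate.}
For $\delta\in(0,1)$ we carry out Steps 1--4 with the mobility $m_\delta=m+\delta$. In \eqref{Comp} we now use $\phi^{n-1}+rS_\phi(\phi^{n-1})$ as the first component. Since $S_\phi$ is bounded and Lipschitz, this function lies in $H^1$, and $e'(r)\le C(e(r)+e(0))$ still holds. At $r=\tau$ we have $\mathcal J_n=\E$. Hence the constant in \eqref{Disc} does not depend on $\delta$. We obtain weak solutions with
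\[
\operatorname*{ess\,sup}_{(0,T)}\mathcal H(\phi_\delta,u_\delta,\theta_\delta)+\int_\OT\Big(m_\delta(\phi_\delta)|\nabla\mu_\delta|^2+|\nabla p_\delta|^2\Big)\le C.
\]
In particular, $J_\delta=-m_\delta(\phi_\delta)\nabla\mu_\delta$ is bounded in $L^2(\OT)$, and $\pt\phi_\delta$ and $\pt\theta_\delta$ are bounded in $L^2((H^1)')$.

\smallskip\noindent\textbf{Entropy estimate.}
Define $G_\delta$ on $\R$ by $G_\delta''=1/m_\delta$ and $G_\delta(\frac12)=G_\delta'(\frac12)=0$. On $(0,1)$, the value $G_\delta'$ lies between $0$ and $G'$. Hence $S_\phi G_\delta'\le C$ on $\R$ and $G_\delta(\phi_0)\le G(\phi_0)$. Testing \eqref{Weak}$_1$ with $G_\delta'(\phi_\delta)$ gives
\[
\ddt\int_\Omega G_\delta(\phi_\delta)+(\nabla\mu_\delta,\nabla\phi_\delta)\le C.
\]
Step~5 does not involve the mobility, so \eqref{H2} holds uniformly in $\delta$. Therefore
\[
\sup_{[0,T]}\int_\Omega G_\delta(\phi_\delta)+\|\phi_\delta\|_{L^2(H^2)}^2+\|u_\delta\|_{L^2(H^2)}^2+\|\theta_\delta\|_{L^2(H^1)}^2\le C.
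\]
By (P1), $z_\delta$ is bounded in $L^4(\OT)$. Hence $\mu_\delta$ is bounded in $L^2(\OT)$.

\smallskip\noindent\textbf{Limit process.}
Along a subsequence, all variables converge weakly or weakly* in the spaces above. By \cite{Si}, $\phi_\delta\to\phi$ in $C([0,T];L^2)\cap L^2(H^1)$ and $\theta_\delta\to\theta$ in $C([0,T];(H^1)')$. As in \eqref{Mono}, we get $z_\delta\to z$ in $L^2(\OT)$. The argument of Step~4 then gives \eqref{Stress}, \eqref{Weak}$_{2,3,4}$, the first identity in \eqref{Flux} and the initial conditions.

The derivative $m'$ is bounded, and it is continuous off $\{0,1\}$. Moreover, $\nabla\phi=0$ a.e.\ on $\{\phi\in\{0,1\}\}$. Hence $m_\delta(\phi_\delta)\to m(\phi)$ in $L^2(H^1)$, and we can pass to the limit in $(J_\delta,\xi)=(\mu_\delta,\div(m_\delta(\phi_\delta)\xi))$. Finally, $G_\delta(s)\ge\operatorname{dist}(s,[0,1])^2/(2\delta)$, so the entropy bound gives $0\le\phi\le1$.
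\end{proof}

\begin{thebibliography}{99}

\bibitem{AGH} H.~Abels, H.~Garcke and J.~Haselb\"ock, Existence of weak solutions to a Cahn--Hilliard--Biot system, \emph{Nonlinear Anal. Real World Appl.}, \textbf{81} (2025), 104194.

\bibitem{AH} H.~Abels and J.~Haselb\"ock, Local well-posedness of the Cahn--Hilliard--Biot system, \emph{J. Evol. Equ.}, \textbf{26} (2026), 54.

\bibitem{AL} H.~W.~Alt and S.~Luckhaus, Quasilinear elliptic-parabolic differential equations, \emph{Math. Z.}, \textbf{183} (1983), 311--341.

\bibitem{BB} J.~W.~Barrett and J.~F.~Blowey, Finite element approximation of the Cahn--Hilliard equation with concentration dependent mobility, \emph{Math. Comp.}, \textbf{68} (1999), 487--517.

\bibitem{CGGG} M.~Conti, P.~Galimberti, S.~Gatti and A.~Giorgini, New results for the Cahn--Hilliard equation with non-degenerate mobility: well-posedness and longtime behavior, arXiv:2410.22234.

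\bibitem{EG} C.~M.~Elliott and H.~Garcke, On the Cahn--Hilliard equation with degenerate mobility, \emph{SIAM J. Math. Anal.}, \textbf{27} (1996), 404--423.

\bibitem{F} M.~Fritz, On the well-posedness of the Cahn--Hilliard--Biot model and its applications to tumor growth, arXiv:2310.07050.

\bibitem{G03} H.~Garcke, On Cahn--Hilliard systems with elasticity, \emph{Proc. Roy. Soc. Edinburgh Sect. A}, \textbf{133} (2003), 307--331.

\bibitem{G05} H.~Garcke, On a Cahn--Hilliard model for phase separation with elastic misfit, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, \textbf{22} (2005), 165--185.

\bibitem{GLS} H.~Garcke, K.~F.~Lam and A.~Signori, On a phase field model of Cahn--Hilliard type for tumour growth with mechanical effects, \emph{Nonlinear Anal. Real World Appl.}, \textbf{57} (2021), 103192.

\bibitem{Gi} E.~Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

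\bibitem{Gr} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{HMW} R.~Herzog, C.~Meyer and G.~Wachsmuth, Integrability of displacement and stresses in linear and nonlinear elasticity with mixed boundary conditions, \emph{J. Math. Anal. Appl.}, \textbf{382} (2011), 802--813.

\bibitem{Lu} A.~Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{Mo} C.~B.~Morrey, \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.

\bibitem{RS} C.~Riethm\"uller and E.~Storvik, On the convergence and efficiency of splitting schemes for the Cahn--Hilliard--Biot model, arXiv:2601.22854.

\bibitem{RSBR} C.~Riethm\"uller, E.~Storvik, J.~W.~Both and F.~A.~Radu, Well-posedness analysis of the Cahn--Hilliard--Biot model, arXiv:2310.18231.

\bibitem{Si} J.~Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.}, \textbf{146} (1987), 65--96.

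\bibitem{SBNR} E.~Storvik, J.~W.~Both, J.~M.~Nordbotten and F.~A.~Radu, A Cahn--Hilliard--Biot system and its generalized gradient flow structure, \emph{Appl. Math. Lett.}, \textbf{126} (2022), 107799.

\bibitem{St} M.~Struwe, On the evolution of harmonic mappings of Riemannian surfaces, \emph{Comment. Math. Helv.}, \textbf{60} (1985), 558--581.

\end{thebibliography}

\end{document}
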